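\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathfrak H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Modular Forms of Level 2 as Vector Fields]
{Siegel Modular Forms of Genus $2$ and Level $2$ as Vector Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cl\'ery, van der Geer and Grushevsky
that ten forms built from Rankin-Cohen brackets generate the module of Siegel
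cusp forms of genus $2$, level $2$ and weight ${\rm Sym}^2\otimes\det^k$ with
$k$ odd. We view these cusp forms as Heisenberg invariant vector fields on
$\PP^3$ and bound the degrees of generators by a few lines of calculation with
monomials. We also recover the relations, and the generators of several
related modules.
\end{abstract}

\maketitle

\section{Introduction}

The vector-valued Siegel modular forms of genus $2$ and weight
${\rm Sym}^j\otimes\det^k$, with $j$ fixed, form a module over the ring of
scalar-valued forms. The usual way to determine such a module, going back to
Satoh \cite{Satoh}, is to construct candidate generators and to compare their
span with a formula or an estimate for the dimensions, cf.\ \cite{Aoki}.

For the principal congruence subgroup $\Gamma[2]$, Cl\'ery, van der Geer and
Grushevsky proved in \cite[Thm.\ 20.2]{CGG} that the module
$\Sigma_2=\oplus_{k\,{\rm odd}}S_{2,k}(\Gamma[2])$ is generated over the
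scalar-valued forms of even weight by ten explicit forms $\Phi_i$ of weight
$(2,5)$. Their proof combines a dimension formula, a bound on the
Castelnuovo-Mumford regularity drawn from the cohomology of local systems, and
calculations with representations of $\mathfrak S_6$ in low weights. Cl\'ery and
van der Geer \cite{CG} have since described all forms of level $2$ as covariants
of six linear forms satisfying an order condition. We know of no other proof of
the theorem on generators.

The aim of this paper is to deduce that theorem directly from Igusa's
description of the scalar-valued forms, which is also the starting point of
\cite{CGG}. An element of $\Sigma_2$, divided by the product $\chi_5$ of the
even theta constants, defines a vector field on $\PP^3$ that is invariant under
the finite Heisenberg group. The five invariant quartics generate an ideal
containing all octics. It follows that the invariant vector fields are generated
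by a space of dimension $9$, and the $\Phi_i$ fill this space. No dimension
formulas, local systems, characters of $\mathfrak S_6$ or Fourier coefficients
are needed.

The result is Theorem \ref{Main}, and its proof is complete at the end of
Section \ref{SecSigma}. The other sections are supplements. Proposition
\ref{Relations} gives the relations among the $\Phi_i$, so that the dimension
formula becomes a consequence. Theorems \ref{ThmM2}, \ref{ThmGamma1} and
\ref{ThmM4} treat the modules of Theorems 22.1, 21.1 and 23.1 of \cite{CGG}.

\begin{remark}
The idea of treating these modular forms as tensors on $\PP^3$ is due to Wieber
\cite{Wieber}, who determined in this way the modules with $j=2$ for the smaller
group $\Gamma[2,4]$. Freitag and Salvati Manni \cite{FSM} shortened his argument
by using divisibility by $\chi_5$. Our Proposition \ref{Embedding} is a variant
of their argument and could also be extracted from Wieber's theorem; we prove it
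directly. What we add is the descent to generators on $\Gamma[2]$, which rests
on Lemma \ref{Octics}. The description of the Igusa quartic as a quotient of
$\PP^3$ is classical, cf.\ \cite{Hunt,Runge}, and the averaging argument in
Corollary \ref{Averaging} is Hilbert's.
\end{remark}

\section{Preliminaries}\label{SecPrelim}

Let $\Gamma[2]$ be the kernel of reduction modulo $2$ on
$\Gamma={\rm Sp}(4,\ZZ)$. We write $M_{j,k}$ for the space of modular forms of
weight $(j,k)$, that is ${\rm Sym}^j\otimes\det^k$, on $\Gamma[2]$. An element of
$M_{2,k}$ is a holomorphic map $F$ from the Siegel upper half space $\HH_2$ to
the symmetric $2\times2$ matrices with
$$
F(\gamma\tau)=\det(C\tau+D)^k\,(C\tau+D)\,F(\tau)\,(C\tau+D)^t
\quad\text{for }
\gamma=\left(\begin{smallmatrix}*&*\\ C&D\end{smallmatrix}\right)\in\Gamma[2].
$$
As is well known, the element ${\rm diag}(1,-1,1,-1)$ of $\Gamma[2]$ forces all
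forms with $k$ odd to be cusp forms. Hence $\Sigma_2=\oplus_n M_{2,2n+3}$.

The polarization of the determinant,
$$
\langle F,G\rangle=F_{11}G_{22}-2F_{12}G_{12}+F_{22}G_{11},
$$
is a non-degenerate pairing that maps $M_{2,k}\times M_{2,l}$ to $M_{0,k+l+2}$.
For a meromorphic function $u$ on $\HH_2$ we put
$$
\nabla u=\begin{pmatrix}
\partial u/\partial\tau_{11}&\frac12\,\partial u/\partial\tau_{12}\\
\frac12\,\partial u/\partial\tau_{12}&\partial u/\partial\tau_{22}
\end{pmatrix}.
$$
If $u$ is invariant under $\Gamma[2]$, then $\nabla u$ transforms with weight
$(2,0)$. So for $g\in M_{0,k}$ and $h\in M_{0,l}$ the Rankin-Cohen bracket
$$
[g,h]=k\,g\nabla h-l\,h\nabla g=gh\,\nabla\log(h^k/g^l)
$$
lies in $M_{2,k+l}$. (We drop the customary factor $1/2\pi\sqrt{-1}$.)

Let $\vartheta_1,\ldots,\vartheta_{10}$ be the even theta constants, with the
characteristics $(\mu_1,\mu_2,\nu_1,\nu_2)$ in lexicographic order. We put
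$$
q_i=\vartheta_i^2,\qquad x_i=\vartheta_i^4\in M_{0,2},\qquad
\chi_5=\vartheta_1\cdots\vartheta_{10}\in M_{0,5},
$$
and $R=\oplus_n R_n$ with $R_n=M_{0,2n}$. This ring is called $R^{\rm ev}$ in
\cite{CGG}.

\begin{theorem}[Igusa \cite{Igusa}]\label{Igusa}
The ring $R$ is generated by $x_1,\ldots,x_{10}$, and every scalar-valued form
of odd weight on $\Gamma[2]$ lies in $\chi_5R$. The Satake compactification
$X={\rm Proj}\,R$ of $\Gamma[2]\backslash\HH_2$ is a quartic threefold in $\PP^4$.
\end{theorem}

Let $a,b,c,d$ be the second order theta constants
$\vartheta_{(\mu,0)}(2\tau)$ for $\mu=00,01,10,11$. Riemann's bilinear relations
\cite[Ch.\ IV]{IgusaBook} read
\begin{gather*}
q_1=a^2+b^2+c^2+d^2,\qquad q_2=a^2-b^2+c^2-d^2,\\
q_3=a^2+b^2-c^2-d^2,\qquad q_4=a^2-b^2-c^2+d^2,\\
q_{5},q_6=2(ab\pm cd),\quad q_{7},q_8=2(ac\pm bd),\quad q_{9},q_{10}=2(ad\pm bc).
\end{gather*}
On squaring these we see that $R_1$ has the basis
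\begin{equation}\label{Quartics}
a^4+b^4+c^4+d^4,\quad a^2b^2+c^2d^2,\quad a^2c^2+b^2d^2,\quad
a^2d^2+b^2c^2,\quad abcd.
\end{equation}
Thus $R$ is a subring of $P=\CC[a,b,c,d]$. Since $R$ has dimension $4$, the ring
$P$ is a polynomial ring. We write $P_m$ for its part of degree $m$ and put
$\PP^3={\rm Proj}\,P$. The map $\HH_2\to X$ has rank $3$ at a general point, and
hence so does the map $(a:b:c:d)$ through which it factors.

\section{The Heisenberg Group and the Igusa Quartic}\label{SecHeis}

We start with the calculation on which the proof rests. Let $I\subset P$ be the
ideal generated by the five quartics (\ref{Quartics}).

\begin{lemma}\label{Octics}
The ideal $I$ contains every monomial of degree $8$.
\end{lemma}

\begin{proof}
We calculate modulo $I$, which is stable under all permutations of the
variables. We have $a^3b^3\equiv-abc^2d^2\equiv0$. Each of $a^2b^4$, $a^2c^4$,
$a^2d^4$ is congruent to $-b^2c^2d^2$, so multiplying the first quartic by $a^2$
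gives
\begin{equation}\label{Sextics}
a^6\equiv-3\,a^2b^4\equiv3\,b^2c^2d^2 .
\end{equation}
It follows that
$$
a^7\equiv3\,ab^2c^2d^2\equiv0,\qquad
a^6bc\equiv3\,b^3c^3d^2\equiv0,\qquad
a^6b^2\equiv-3\,a^2b^6\equiv9\,a^6b^2 ,
$$
and therefore $a^6P_2\subset I$. By (\ref{Sextics}) and symmetry,
$u^2P_2\subset I$ for every cubic monomial $u$. A monomial of degree $8$ has
either four odd exponents or at most two. In the first case it is divisible by
$abcd$, and in the second by such a square $u^2$.
\end{proof}

Let $H_0\subset{\rm GL}(4,\CC)$ be generated by the sign changes of two of the
variables $a,b,c,d$ and by the Klein four-group of permutations. The Heisenberg
group $H$ is generated by $H_0$ and the scalar $\sqrt{-1}$. The quartic monomials
fixed by the sign changes are the squares and $abcd$. Taking orbit sums we find
that (\ref{Quartics}) is a basis of $P_4^H$.

\begin{corollary}\label{Averaging}
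If $W$ is a representation of a subgroup $K$ of $H$, then the $R$-module
$(P\otimes W)^K$ is generated by the $(P_m\otimes W)^K$ with $m\leq7$. In
particular $P^H=R$.
\end{corollary}

\begin{proof}
By the lemma an invariant of degree $m\geq8$ is a combination of the quartics
(\ref{Quartics}) with coefficients in $P_{m-4}\otimes W$. Averaging over $K$
makes the coefficients invariant, and we conclude by induction. For the last
assertion note that $P^H_m=(0)$ unless $4$ divides $m$.
\end{proof}

So $X=\PP^3/H$. The generators of $H$ commute up to sign, and every non-scalar
element has trace zero and scalar square. Its fixed locus in $\PP^3$ is therefore
a pair of lines. Hence \emph{the quotient map $\pi:\PP^3\to X$ is \'etale outside
finitely many lines}. Note that $\pi^*\cO(1)=\cO(4)$.

We now count invariant polynomial vector fields on $\CC^4$. The Klein group
permutes the variables simply transitively. So an $H_0$-invariant field is
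determined by its coefficient of $\partial/\partial a$, and this can be any
polynomial that behaves like $a$ under the sign changes:
\begin{equation}\label{Coefficient}
a\cdot g(a^2,b^2,c^2,d^2)+bcd\cdot h(a^2,b^2,c^2,d^2).
\end{equation}
In degree $m=2l+1$ these form a space of dimension
\begin{equation}\label{Count}
\binom{l+3}{3}+\binom{l+2}{3},\qquad\text{that is, }1,\,5,\,14,\,30
\text{ for }m=1,\,3,\,5,\,7.
\end{equation}
Such a field is $H$-invariant if and only if $m\equiv1\bmod4$. Let $\cD_n$ be the
space of $H$-invariant fields with coefficients of degree $4n+1$, let
$\cD=\oplus_n\cD_n$, and let $\varepsilon\in\cD_0$ be the Euler field. The Euler
sequence for the tangent bundle $\cT$ of $\PP^3$ shows that the graded
$R$-module $\cV=\cD/R\,\varepsilon$ satisfies
$$
\cV_n=H^0(\PP^3,\cT(4n))^H\qquad\text{for all }n\in\ZZ .
$$

\begin{corollary}\label{Fields}
We have $\cV_n=(0)$ for $n\leq0$. The space $\cV_1$ has dimension $9$ and
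generates the $R$-module $\cV$.
\end{corollary}

\begin{proof}
By Corollary \ref{Averaging} the module $\cD$ is generated by
$\cD_0=\CC\varepsilon$ and $\cD_1$, and $\dim\cV_1=\dim\cD_1-\dim R_1=14-5$.
\end{proof}

\section{The Module $\Sigma_2(\Gamma[2])$}\label{SecSigma}

The generators found in \cite{CGG} are
\begin{equation}\label{Phi}
\Phi_i=\frac{[x_i,\chi_5]}{x_i}
=\chi_5\,\nabla\log\frac{q_1\cdots q_{10}}{q_i^{10}}\qquad(i=1,\ldots,10).
\end{equation}
They are holomorphic because each $\vartheta_j$ divides $\chi_5$, so they lie in
$M_{2,5}$.

\begin{theorem}[Cl\'ery, van der Geer, Grushevsky]\label{Main}
We have $\Sigma_2=R\,\Phi_1+\cdots+R\,\Phi_{10}$. In particular
$S_{2,1}(\Gamma[2])=S_{2,3}(\Gamma[2])=(0)$.
\end{theorem}

We first embed $\Sigma_2$ in $\cV$, and then show that the $\Phi_i$ account for
all of $\cV_1$.

\begin{proposition}\label{Embedding}
There is an injective $R$-linear map $\delta:\Sigma_2\to\cV$ that sends
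$M_{2,2n+3}$ to $\cV_n$.
\end{proposition}

\begin{proof}
For $F\in M_{2,2n+3}$ consider the derivation
$$
\delta_F(u)=\langle F,\nabla u\rangle/\chi_5
$$
of the field of meromorphic functions on $\HH_2$. The scalar-valued form
$\langle F,[x_j,x_i]\rangle$ has odd weight $2n+9$, so Theorem \ref{Igusa} gives
$$
2\,x_j^2\,\delta_F(x_i/x_j)=\langle F,[x_j,x_i]\rangle/\chi_5\in R_{n+2}.
$$
Thus $x_j^{-n}\delta_F$ preserves the coordinate ring
$\CC[x_1/x_j,\ldots,x_{10}/x_j]$ of the affine piece $x_j\neq0$ of $X$. In other
words, $\delta_F$ is a regular vector field on $X$ with values in $\cO(n)$. Where
$\pi$ is \'etale it lifts uniquely to an $H$-invariant section of $\cT(4n)$. This
section extends over the remaining lines, since they have codimension $2$. We
obtain an element $\delta(F)\in\cV_n$ that depends $R$-linearly on $F$.

If $\delta(F)=0$, then $F$ is orthogonal to all $\nabla(x_i/x_j)$. At a general
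point of $\HH_2$ these span the symmetric matrices, because $\HH_2\to X$ has rank
$3$ there. Hence $F=0$.
\end{proof}

\begin{lemma}\label{Nine}
Up to a scalar, $\sum_i\Phi_i=0$ is the only linear relation over $\CC$ among the
$\Phi_i$.
\end{lemma}

\begin{proof}
By (\ref{Phi}) we can identify $\sum_i\lambda_i\Phi_i/\chi_5$ with the pull back
to $\HH_2$ of the logarithmic $1$-form
$$
\sum_{j=1}^{10}(\lambda_1+\cdots+\lambda_{10}-10\lambda_j)\,\frac{{\rm d}q_j}{q_j}
$$
on $\PP^3$, under a map of generic rank $3$. The ten quadrics $q_j=0$ are
irreducible and distinct. Taking residues along them we see that the form
vanishes exactly when all $\lambda_j$ are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
By Proposition \ref{Embedding} and Lemma \ref{Nine} the $\delta(\Phi_i)$ span a
$9$-dimensional subspace of $\cV_1$. By Corollary \ref{Fields} they generate
$\cV$. So the injective map $\delta$ is already surjective on the submodule
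$\sum_iR\,\Phi_i$, and this submodule must be $\Sigma_2$.
\end{proof}

\section{The Relations among the Generators}\label{SecRel}

We have just seen that $\delta$ is an isomorphism, so the relations can be read
off from $\cV$. We write $R=T/(f)$ with $T={\rm Sym}^*R_1$ and $f$ the equation
of $X$, and we give $M_{2,2n+3}$ degree $n$.

The irreducible representations of $\Gamma/\Gamma[2]=\mathfrak S_6$ are denoted
$s[6],\ldots,s[1^6]$, where $\mathfrak S_6$ permutes the six odd characteristics.
We recall the action on scalar-valued forms from \cite{Igusa}. Up to sign the
$x_i$ are permuted like the ten partitions of six letters into two triples. They
span $s[2^3]$ and their linear relations form $s[2,1^4]$. The quartic $f$ is
invariant and $\chi_5$ spans the sign representation $s[1^6]$.

\begin{proposition}[cf.\ {\cite[Rem.\ 20.3]{CGG}}]\label{Relations}
The minimal free resolution of $\Sigma_2$ over $T$ is
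$$
0\to T(-4)\to T(-2)^5\oplus T(-3)^5\to T(-1)^9\to\Sigma_2\to0 .
$$
The generators have type $s[2^2,1^2]$, the relations in weights $(2,7)$ and
$(2,9)$ have types $s[5,1]$ and $s[3^2]$, and the syzygy in weight $(2,11)$ has
type $s[1^6]$. In particular
$$
\sum_{k\ {\rm odd}}\dim S_{2,k}(\Gamma[2])\,t^k
=\frac{9\,t^5-5\,t^7-5\,t^9+t^{11}}{(1-t^2)^5}.
$$
\end{proposition}

\begin{proof}
The module $\cD$ is a direct summand of the finite $T$-module $P^{\oplus4}$. It
thus has depth $4$, and projective dimension $1$ by the Auslander-Buchsbaum
formula. It is minimally generated by $\varepsilon$ and nine elements of degree
$1$, and by (\ref{Count}) its Hilbert series is $(1+9t-5t^2-5t^3)/(1-t)^5$. This
forces the resolution
$$
0\to T(-2)^5\oplus T(-3)^5\to T\varepsilon\oplus T(-1)^9\to\cD\to0 .
$$
The relations lying in $T\varepsilon$ are the multiples of $f\varepsilon$.
Dividing out $T\varepsilon$ therefore gives the stated resolution, with syzygy
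$f\varepsilon$.

The map $\CC^4\to{\rm Spec}\,R$ is \'etale outside codimension $2$, so
derivations lift as in Proposition \ref{Embedding} and $\cD={\rm Der}(R)$. Thus
$\mathfrak S_6$ acts on $\cD$, and we may take the resolutions equivariant. The
map $\delta$ is equivariant up to the sign character of $\chi_5$.

We find the types in $\cV$. The $\Phi_i/\chi_5$ are permuted like the ten
partitions, a representation $s[6]+s[4,2]$, so $\cV_1=s[4,2]$. A relation
$\sum c_ix_i=0$ gives $\sum c_ix_i\Phi_i=0$. From a basis of these relations we
get five vectors $(c_ix_i)_i\in T^{10}$ that are independent over $T$. As their
coordinate sums vanish, they remain independent modulo $(1,\ldots,1)$. Hence they
generate $T(-2)^5$, which has type $s[2,1^4]$ and injects into $T(-1)^9$. The
invariant syzygy $f\varepsilon$ must then have a non-zero component in $T(-3)^5$.
So the five generators of $T(-3)^5$ form the dual of $R_1$, which is $s[2^3]$.
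Tensoring with $s[1^6]$ gives the types in $\Sigma_2$.
\end{proof}

\section{Other Modules}

Here we view forms of weight $(j,k)$ as binary forms of degree $j$ in $z_1,z_2$.
Let $G_1,\ldots,G_6$ be the linear terms in $z$ of the odd theta functions, in
lexicographic order. By the theta transformation formula
\cite[Ch.\ V]{IgusaBook} we have
$$
E_i=G_i^4\in M_{4,2},\qquad
G_{12}=G_1G_2\,\vartheta_1\cdots\vartheta_6\in M_{2,4},
$$
and up to scalars $G_{12}$ has fifteen translates $G_{ij}$ under $\Gamma$, one
for each pair $G_i,G_j$.

\subsection{The module $\cM_2$}
In even weight, vector fields are replaced by $1$-forms.

\begin{theorem}\label{ThmM2}
The $G_{ij}$ are a basis of $M_{2,4}$, and this space generates
$\cM_2=\oplus_lM_{2,2l}$ over $R$.
\end{theorem}

\begin{proof}
A form $G\in M_{2,2l}$ defines an $R$-linear map
$F\mapsto\langle F,G\rangle/\chi_5$ of degree $l$ from
$\Sigma_2\cong{\rm Der}(R)/R\,\varepsilon$ to $R$. This map determines $G$, since
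the $\Phi_i-\Phi_j=5\chi_5\nabla\log(x_j/x_i)$ span the symmetric matrices at a
general point. It is a $1$-form on the smooth part of ${\rm Spec}\,R$. Pulling
back to $\CC^4$ and extending, we embed $\cM_2$ in the module $\mathcal W$ of
$H$-invariant polynomial $1$-forms that kill $\varepsilon$. Here $M_{2,2l}$ goes
to the part $\mathcal W_l$ with coefficients of degree $4l-1$.

By the Koszul complex $\mathcal W$ is a quotient of $(P\otimes\wedge^2P_1)^H$, so
by Corollary \ref{Averaging} it is generated by $\mathcal W_1$ and
$\mathcal W_2$. The count (\ref{Count}) applies to $1$-forms as well, and
contraction with $\varepsilon$ maps the invariant ones of degree $4l-1$ onto
$R_l$. Hence $\dim\mathcal W_1=5-5=0$ and $\dim\mathcal W_2=30-15=15$.

It remains to see that the $G_{ij}$ are independent, and for this we go to the
boundary as in \cite{CGG}. For ${\rm Im}\,\tau_{11}\to\infty$ a theta function
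tends to zero if $\mu_1=1$, and to a theta function of genus $1$ of the same
parity if $\mu_1=0$. The eight characteristics with $\mu_1=0$ are those occurring
in $G_{12}$. So $G_{12}$ is the only $G_{ij}$ with a non-zero limit, and it occurs
in no linear relation. By symmetry the same holds for every $G_{ij}$.
\end{proof}

\subsection{The module $\Sigma_2(\Gamma_1[2])$}
The group $\Gamma_1[2]$ is generated by $\Gamma[2]$ and the integral translations
of $\tau$. The group $\mathfrak S_3={\rm GL}(2,\ZZ/2\ZZ)$ acts on its modular
forms through the maps $\tau\mapsto U\tau U^t$. We put
$R'=\oplus_nM_{0,4n}(\Gamma_1[2])$.

\begin{theorem}\label{ThmGamma1}
Over $R'$ the module $\oplus_nS_{2,4n+1}(\Gamma_1[2])$ is generated by a
representation $3s[2,1]+3s[1^3]$ in weight $(2,9)$. The module
$\oplus_nS_{2,4n+3}(\Gamma_1[2])$ is generated by $s[2,1]+2s[1^3]$ in weight
$(2,7)$ and $2s[2,1]$ in weight $(2,11)$.
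\end{theorem}

\begin{proof}
Adding $1$ to $\tau_{12}$, $\tau_{11}$ or $\tau_{22}$ multiplies $(a,b,c,d)$ by
$$
(1,1,1,-1),\qquad(1,1,\sqrt{-1},\sqrt{-1}),\qquad(1,\sqrt{-1},1,\sqrt{-1})
$$
respectively, and changes the sign of both $\chi_5$ and $abcd$. With $H$ these
substitutions generate a group that contains all sign changes and acts on
$a^2,b^2,c^2,d^2$ as $H_0$. So $R'$ is the ring $R$ formed in these new
variables. The forms on $\Gamma_1[2]$ correspond under $\delta$ to the fields
that transform like $abcd$. As
$bcd\,\partial/\partial a=2\,abcd\,\partial/\partial(a^2)$, these are the
products of $abcd$ with the $H_0$-invariant fields in the new variables.

Rename the new variables $a,b,c,d$. Then $S_{2,m+4}(\Gamma_1[2])$ is identified
with the space of polynomials (\ref{Coefficient}) of degree $m$, modulo
$aP_{m-1}^{H_0}$. The group $\mathfrak S_3$ acts by permuting $b,c,d$, twisted by
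the sign character coming from $\chi_5$. By Corollary \ref{Averaging} generators
are needed only for $m\leq7$.

For $m=1$ we get nothing. For $m=3$ and $m=5$ the monomials span $3s[3]+s[2,1]$
and $6s[3]+4s[2,1]$ before the twist, and we divide by $s[3]$ and
$3s[3]+s[2,1]$ respectively. For $m=7$ we may work modulo $I$. By the proof of
Lemma \ref{Octics} we are left with the two triples $ab^6,ac^6,ad^6$ and
$b^5cd,bc^5d,bcd^5$. Their sums are killed by $a(a^6+b^6+c^6+d^6)$ and
$bcd(a^4+b^4+c^4+d^4)$. So the differences within each triple suffice, and these
span $2s[2,1]$.
\end{proof}

\subsection{The module $\cM_4$}
For $j=4$ we combine restriction to the diagonal $\Delta=\{\tau_{12}=0\}$, cf.\
\cite{Aoki}, with Cramer's rule, cf.\ \cite{FSM}. We use three more known facts.
\begin{enumerate}
\item[i)] The divisor of $\vartheta_{10}$ is the $\Gamma[2]$-orbit of $\Delta$,
with multiplicity one \cite{Freitag}. Its leading term along $\Delta$ is a
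constant times $\tau_{12}\,\eta(\tau_{11})^3\eta(\tau_{22})^3$. The other
$\vartheta_i$ restrict to the nine products of even theta constants of genus $1$.
\item[ii)] (Rosenhain, see \cite[Lemma 5.1]{FSM}.) The determinant of $G_i,G_j$
is $\pm\pi^2$ times the product of the four theta constants whose partition has
$i$ and $j$ in the same triple.
\item[iii)] Let $\partial=z_1^2\,\partial/\partial\tau_{11}
+z_1z_2\,\partial/\partial\tau_{12}+z_2^2\,\partial/\partial\tau_{22}$. If
$g\in M_{0,k}$, then $k\,g\,\partial^2g-(k+1)(\partial g)^2\in M_{4,2k}$, see
\cite{EI}.
\end{enumerate}

\begin{theorem}\label{ThmM4}
The $R$-module $\cM_4=\oplus_lM_{4,2l}$ is generated by the $E_i$, which span
$s[2,1^4]$, together with a representation $s[2,1^4]+s[2^3]$ in weight $(4,4)$.
\end{theorem}

\begin{proof}
Let $F\in M_{4,2l}$. Its coefficients of $z_1^3z_2$ and $z_1z_2^3$ are odd in
$\tau_{12}$, so they vanish on $\Delta$. Let $r(F)$ be the restriction to
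$\Delta$ of the coefficient of $z_1^2z_2^2$. In each variable this is a modular
form of weight $2l+2$ and level $2$. It is a cusp form, since the Siegel operator
retains only an extreme coefficient. Hence $r(F)$ is
$\omega=\eta(\tau_{11})^{12}\eta(\tau_{22})^{12}$ times a form of weight $2l-4$
in each variable. By i) such a form is the restriction of an element of
$R_{l-2}$. In particular $r$ vanishes on $M_{4,2}$. Choose $\gamma_i\in\Gamma$
with $x_i|\gamma_i=\pm x_{10}$ and put $r_i(F)=r(F|\gamma_i)$.

Suppose that all $r_i(F)$ vanish. By Vandermonde and ii),
$\det(E_1,\ldots,E_5)$ is a non-zero constant times $\chi_5^4$, as observed in
\cite{CGG}. Replace one $E_j$ by $F$. After translation by any $\gamma_i$ three
rows vanish on $\Delta$, so the new determinant is divisible by $\chi_5^3$. The
quotient has odd weight and is once more divisible by $\chi_5$. Cramer's rule
gives $F\in RE_1\oplus\cdots\oplus RE_5$.

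Next put
$\beta=\vartheta_{10}\,\partial^2\vartheta_{10}-3(\partial\vartheta_{10})^2$.
Applying iii) to $x_{10}$ gives $8q_{10}^3\beta\in M_{4,4}$, so
$q_{10}\beta\in M_{4,2}$. As $q_1q_4q_9q_{10}$ lies in $P^H=R$, the form
$B=q_1q_4q_9\,\beta$ lies in $M_{4,4}$ and $x_{10}B\in R_2M_{4,2}$. By i) we have
$r(B)\neq0$. So for $B_i=B|\gamma_i^{-1}$ the value $r_i(B_i)$ is a non-zero
constant times $\omega$, while $x_iB_i\in R_2M_{4,2}$ gives $r_j(B_i)=0$ for
$j\neq i$. Subtracting from any $F$ an $R$-linear combination of the $B_i$ we can
thus make all $r_i(F)$ vanish. This shows that $E_1,\ldots,E_5$ and
$B_1,\ldots,B_{10}$ generate $\cM_4$.

The six $E_i$ are permuted up to sign, and the transposition $(12)$, given by
$\tau_{11}\mapsto\tau_{11}+1$, sends $E_6$ to $-E_6$. So their $5$-dimensional
span is a quotient of $s[1^6]+s[2,1^4]$ and equals $s[2,1^4]$. Finally, the $r_i$
identify $M_{4,4}/R_1M_{4,2}$ with the representation induced from the character
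by which the stabilizer of $\Delta$ acts on $\omega$. By i) this is its character
on $x_{10}$. The induced representation is therefore the one spanned formally by
the ten $x_i$, namely $s[2^3]+s[2,1^4]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aoki} H.\ Aoki: On vector valued Siegel modular forms of degree 2 with
small levels. Osaka J.\ Math.\ {\bf 49} (2012), 625--651.

\bibitem{CG} F.\ Cl\'ery, G.\ van der Geer: Tautological modular forms of level
two and degree two. arXiv:2605.13300.

\bibitem{CGG} F.\ Cl\'ery, G.\ van der Geer, S.\ Grushevsky: Siegel modular forms
of genus 2 and level 2 (with an appendix by S.\ Mukai). Internat.\ J.\ Math.\
{\bf 26} (2015), 1550034; arXiv:1306.6018.

\bibitem{EI} W.\ Eholzer, T.\ Ibukiyama: Rankin-Cohen type differential operators
for Siegel modular forms. Internat.\ J.\ Math.\ {\bf 9} (1998), 443--463.

\bibitem{Freitag} E.\ Freitag: Zur Theorie der Modulformen zweiten Grades.
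Nachr.\ Akad.\ Wiss.\ G\"ottingen (1965), 151--157.

\bibitem{FSM} E.\ Freitag, R.\ Salvati Manni: Basic vector valued Siegel modular
forms of genus two. Osaka J.\ Math.\ {\bf 52} (2015), 879--895.

\bibitem{Hunt} B.\ Hunt: A gem of the modular universe. arXiv:alg-geom/9503018.

\bibitem{Igusa} J.-I.\ Igusa: On Siegel modular forms of genus two (II). Amer.\
J.\ Math.\ {\bf 86} (1964), 392--412.

\bibitem{IgusaBook} J.-I.\ Igusa: {\sl Theta Functions.} Springer, 1972.

\bibitem{Runge} B.\ Runge: On Siegel modular forms, part I. J.\ Reine Angew.\
Math.\ {\bf 436} (1993), 57--85.

\bibitem{Satoh} T.\ Satoh: On certain vector valued Siegel modular forms of
degree two. Math.\ Ann.\ {\bf 274} (1986).

\bibitem{Wieber} T.\ Wieber: Vector valued Siegel modular forms for
$\Gamma_2[2,4]$ and ${\rm Sym}^2$. arXiv:1309.1766.

\end{thebibliography}

\end{document}
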